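\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\1}{\mathbf 1}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\tod}{\longrightarrow_d}

\title{Sharp conditional limit theorems for open intermittent maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Birkhoff sums of Liverani--Saussol--Vaienti maps conditioned on avoiding a hole, for every parameter $\alpha>0$. Under an optimal integrability condition on the initial density, we show that the limit law of Wang and Su holds if and only if the survival probability is regularly varying. We also find the limit law in the range they leave open, which contains the Lyapunov stretching under Lebesgue measure. For arbitrary measurable holes and initial measures we give an exact criterion, and we show that a hole of positive measure can violate it.
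\end{abstract}

\tableofcontents

\section{Introduction}
In an open dynamical system, an orbit is discarded when it first enters a prescribed set, the hole. The theory goes back to Pianigiani and Yorke \cite{PY}; see \cite{DY} for a survey. When the open transfer operator has a spectral gap, mass escapes exponentially fast, and Birkhoff sums conditioned on survival obey the classical limit theorems \cite{AFGNV}.

Intermittent maps \cite{PM,LSV} behave differently, because an orbit can survive by staying near the neutral fixed point. Demers and Fernandez \cite{DF} proved polynomial escape for Markov holes. Other potentials and more general holes were treated in \cite{DT,Su,BS}. Brevitt and Klages \cite{BK} observed numerically that conditioning suppresses the Lyapunov stretching. Under operator hypotheses on the induced open system, Duvall \cite{Du} obtained the asymptotics of the survival probability, the limit law of the number of returns, and convergence of the conditional \emph{mean} of the stretching and of similar sums.

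Limit \emph{laws} for the sums were found by Wang and Su \cite{WS}. They take $0<\alpha<1$, a hole with nonempty interior, and an initial density $h$ such that, for some $0\le\beta<1$,
\begin{equation}\label{power}
h(x)\lesssim x^{-\beta}\ \text{ on }(0,1],\qquad h(x)\gtrsim x^{-\beta}\ \text{ near }0.
\end{equation}
They also impose a regular variation hypothesis. For an observable $g(x)\sim ax^\gamma$ they prove that $n^{\gamma/\alpha-1}S_ng$ converges to an explicit function of a Pareto variable, provided $\beta>0$ or $\gamma<\alpha$. For $\beta=0$ and $\gamma\ge\alpha$ they bound the first moment. This last range contains the Lyapunov stretching and all Lipschitz observables (centered at $0$) under Lebesgue measure.

In this paper we prove
\begin{enumerate}
\item Theorem \ref{main}: a necessary and sufficient condition for the limit law when $\gamma<\alpha$;
\item Theorems \ref{high} and \ref{bounded}: the limit law when $\gamma\ge\alpha$, and convergence of all moments for bounded densities;
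\item Theorem \ref{general}: an exact criterion for arbitrary measurable holes and initial measures.
\end{enumerate}
These results go beyond \cite{WS,Du} in the following respects.
\begin{enumerate}
\item The limit laws hold for every $\alpha>0$, including the infinite measure case $\alpha\ge1$.
\item The regular variation hypotheses of \cite{WS} turn out to be necessary. They can fail for Lebesgue measure and an open hole.
\item The bounds \eqref{power} are replaced by an $L^p$ condition whose exponent is optimal. For example, every $L^2$ density bounded below near $0$ is allowed.
\item Many nowhere dense holes are allowed. On the other hand, the limit law is false for some compact holes of positive measure.
\item For $\gamma\ge\alpha$ a new limit appears, which involves an atomic measure on the preimages of the neutral point. We obtain the whole limit distribution of the Lyapunov stretching.
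\end{enumerate}
The functions $G$ and $J$ below, and the Riemann sum approximation of a long excursion, are taken from \cite{WS}. The picture of a short initial segment followed by one long excursion appears in \cite{Du,WS}, where it is derived from operator renewal estimates. We derive it from a bound on the measure of orbits with two long excursions. This is a form of the single big jump principle for heavy-tailed random sums, cf.\ \cite{DFK}.

Section \ref{notation} fixes notation and Section \ref{results} contains the statements. Section \ref{inducing} sets up the inducing scheme, and Section \ref{proofs} contains the proofs. The counterexamples are constructed in Section \ref{appendix}.

\section{Notation and conventions}\label{notation}
\begin{enumerate}
\item All sets and functions are Borel, and $\Leb$ is Lebesgue measure. We write $y_+=\max\{y,0\}$, and $g(x+)$ for a right limit.
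\item The relation $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. Constants may depend on the map, the hole, the measure, the observable and fixed auxiliary parameters.
\item A positive monotone function $\varphi$ is \emph{regularly varying with index $\xi\in\mathbb R$} at $0$ (or at $\infty$) if $\varphi(uy)/\varphi(y)\to u^\xi$ for every $u>0$ as $y\to0$ (or $y\to\infty$). In that case $\varphi(y)=y^{\xi+o(1)}$, and $y\sim y'$ implies $\varphi(y)\sim\varphi(y')$.
\item The symbol $\tod$ denotes convergence in distribution under the conditional measures $\mu_n$ defined below. For processes on $[0,1]$ it refers to the Skorokhod space; all our limit processes are continuous.
\item We say that $Y_n\to0$ \emph{in $\mu_n$} if $\mu_n(|Y_n|>\varepsilon)\to0$ for every $\varepsilon>0$.
\end{enumerate}

\section{Main results}\label{results}
Fix $\alpha>0$, put $c_\alpha=(\alpha2^\alpha)^{-1/\alpha}$, and define $T:(0,1]\to(0,1]$ by
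\[
T(x)=\begin{cases}x(1+2^\alpha x^\alpha),&0<x\le\frac12,\\ 2x-1,&\frac12<x\le1.\end{cases}
\]
A \emph{hole} is a set $H\subset(0,1]$ with $\inf H>0$. Given a probability measure $\mu$ on $(0,1]$, let
\[
\tau(x)=\inf\{j\ge1:T^jx\in H\},\quad E_n=\{\tau>n\},\quad \Phi(y)=\mu(\tau>y),\quad \mu_n=\mu(\,\cdot\mid E_n).
\]
We always assume $\Phi>0$.

An observable $g:(0,1]\to\mathbb R$ has \emph{order $\gamma\in\mathbb R$ and coefficient $a\in\mathbb R$} if it is bounded on every $[\varepsilon,1]$ and $g(x)=ax^\gamma+o(x^\gamma)$ as $x\downarrow0$. For $\gamma>0$, one should think of $g=f-f(0)$. With $\kappa=\gamma/\alpha$ and $S_ng=\sum_{j<n}g\circ T^j$, set
\[
Z_n(t)=n^{\kappa-1}S_{\lfloor nt\rfloor}g,\qquad G_\kappa(u,t)=\int_0^t(u-v)^{-\kappa}\,dv\qquad(0\le t\le1\le u).
\]
We abbreviate $Z_n=Z_n(1)$ and $G_\kappa(u)=G_\kappa(u,1)$. For $\theta>0$, let $U_\theta$ be a random variable with $\mathbb P(U_\theta>u)=u^{-\theta/\alpha}$ for $u\ge1$.

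Let $T_+(x)=T(x+)$ on $[0,1)$, so that $T_+(0)=T_+(\frac12)=0$. Let $\cZ$ be the countable set of points $z$ with $T_+^sz=0$ for some $s\ge0$, and let $s(z)$ be the least such $s$. Denote by $\phi_z$ the branch of $T^{-s(z)}$ on $(0,1]$ with $\phi_z(0+)=z$, and put
\[
J_z(t)=\mu\bigl(E_{s(z)}\cap\phi_z((0,t])\bigr),\qquad J(t)=\sum_{z\in\cZ}J_z(t).
\]
For $t<\inf H$, $J(t)$ equals the function $J_\mu(t)$ of \cite{WS}.

We call $H$ \emph{tame} if it contains a set $H_0$ of positive measure such that
\[
\Leb\bigl(H_0\triangle(H_0+\delta)\bigr)=O(|\log\delta|^{-L})\quad\text{as }\delta\downarrow0,\text{ for every }L>0.
\]
Holes with nonempty interior are tame, and so are affine copies of the Smith--Volterra--Cantor set. Our main hypothesis is the following.
\begin{enumerate}[label=(A)]
\item The measure $\mu$ has a density $h\in L^p$ with $1<p<\infty$, and $\Phi(n)\gtrsim n^{-\vartheta/\alpha}$ for some $\vartheta$. Moreover, either $\operatorname{int}H\ne\emptyset$ and $\vartheta\le2-2/p$, or $H$ is tame and $\vartheta<2-2/p$.
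\end{enumerate}
The bound on $\Phi$ holds whenever $\mu((0,t])\gtrsim t^\vartheta$. In particular, \eqref{power} implies (A) for every tame hole: take $\vartheta=1-\beta$ and $2/(1+\beta)<p<1/\beta$.

\begin{theorem}\label{main}
Assume \textup{(A)}. Let $g$ have order $\gamma<\alpha$, $\gamma\neq0$, and coefficient $a\ne0$. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Z_n$ converges in distribution under $\mu_n$;
\item $\Phi$ is regularly varying at $\infty$;
\item $J$ is regularly varying at $0$.
\end{enumerate}
If they hold, then the index $\theta$ of $J$ is positive, $\Phi(n)\sim J(c_\alpha n^{-1/\alpha})$, and
\[
\bigl(\tau/n,\ Z_n(\cdot)\bigr)\tod\bigl(U_\theta,\ ac_\alpha^\gamma\,G_\kappa(U_\theta,\cdot)\bigr).
\]
For $\gamma=0$, condition \textup{(A)} alone implies $S_ng/n\to a$ in $\mu_n$.
\end{theorem}

To treat $\gamma\ge\alpha$ we cut the orbit into blocks. Let $s_0=0$, and let $s_1-1<s_2-1<\cdots$ be the times $j\ge0$ at which $T^jx>\frac12$. The $i$th \emph{block} is the time interval $[s_i,s_{i+1})$, and its length is $r_i=s_{i+1}-s_i$. Let $K_n=\#\{i\ge0:s_i\le n\}$. Among the first $K_n$ blocks, let $i_n$ be the index of the earliest longest one, and put $\sigma_n=s_{i_n}$ and $R_n=r_{i_n}$.

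\begin{theorem}\label{high}
Assume \textup{(A)}. Suppose that $J$ is regularly varying with index $\theta$, and that for some probability measure $\pi$ on $\cZ$,
\begin{equation}\label{P}
J_z(t)/J(t)\longrightarrow\pi(z)\quad\text{as }t\downarrow0,\text{ for every }z\in\cZ.
\end{equation}
Let $g$ have order $\gamma\ge\alpha$, coefficient $a$, and right limits on $\cZ\setminus\{0\}$. Let $X$ have law $\pi$ and be independent of $U_\theta$, and put $W=\sum_{j<s(X)}g\bigl((T_+^jX)+\bigr)$. Then
\[
\bigl(S_{\sigma_n}g,\ n^{\kappa-1}(S_ng-S_{\sigma_n}g)\bigr)\tod\bigl(W,\ ac_\alpha^\gamma G_\kappa(U_\theta)\bigr).
\]
In particular,
\[
S_ng\tod W+\frac a{\alpha2^\alpha}\log\frac{U_\theta}{U_\theta-1}\quad\text{if }\gamma=\alpha,\qquad S_ng\tod W\quad\text{if }\gamma>\alpha.
\]
\end{theorem}

For bounded densities the hypotheses can be checked directly, and more can be said.

\begin{theorem}\label{bounded}
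Suppose that $\operatorname{int}H\neq\emptyset$ and that $\mu$ has a bounded density $h$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that at every $z\in\cZ$ the averages $t^{-1}\int_z^{z+t}h$ have a limit $h_z$ as $t\downarrow0$, and $H$ has right density $0$ or $1$. Let $\cZ_H$ be the set of $z\in\cZ$ such that $H$ has right density $0$ at $T_+^jz$ for all $1\le j\le s(z)$. Suppose that
\[
\Theta:=\sum_{z\in\cZ_H}\frac{h_z}{(T_+^{s(z)})'(z)}>0,
\]
where derivatives are taken from the right. Then $\Theta<\infty$ and $\Phi(n)\sim\Theta c_\alpha n^{-1/\alpha}$. Theorems \ref{main} and \ref{high} apply with $\theta=1$ and
\[
\pi(z)=\frac{\1_{\cZ_H}(z)\,h_z}{\Theta\,(T_+^{s(z)})'(z)}.
\]
\item Suppose that $\Phi(n)\gtrsim n^{-1/\alpha}$ and $|g(x)|\lesssim x^\gamma$ with $\gamma>0$. Then for some $\delta>0$,
\[
\sup_{n\ge1}\int\exp\bigl(\delta n^{-(1-\kappa)_+}S_n|g|\bigr)\,d\mu_n<\infty.
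\]
Hence all moments of $Z_n$ converge in Theorem \ref{main} when $\gamma>0$, and all moments of $S_ng$ converge in Theorem \ref{high}.
\item Suppose that $\Phi(n)\gtrsim n^{-1/\alpha}$ and that $\Phi$ is regularly varying. Then \eqref{P} holds for some $\pi$ if and only if $S_ng$ converges in distribution for every continuous $g$ vanishing near $0$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Lyapunov stretching]\label{lyap}
Let $\mu=\Leb$, and let the hole $H$ be a nonempty finite union of nondegenerate intervals. With $\Theta$ and $\pi$ as in Theorem \ref{bounded}\textup{(a)},
\[
\log(T^n)'\tod\log(T_+^{s(X)})'(X)+\frac{1+\alpha}\alpha\log\frac{U_1}{U_1-1},
\]
and all moments converge. In particular,
\[
\int\log(T^n)'\,d\mu_n\longrightarrow-\sum_{z\in\cZ_H}\pi(z)\log\pi(z)-\log\Theta+\frac{1+\alpha}\alpha\sum_{k\ge1}\frac1{k(1+\alpha k)}.
\]
\end{corollary}

\begin{corollary}\label{singular}
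Let $H$ be tame and assume \eqref{power} with $0<\beta<1$. Let $g(x)\sim ax^\gamma$ as $x\downarrow0$, where $a\neq0$ and $\gamma\ne0$. Then $Z_n$ converges in distribution if and only if $\mu((0,t])$ is regularly varying at $0$. The limit is $ac_\alpha^\gamma G_\kappa(U_{1-\beta})$.
\end{corollary}

We now drop (A). The relevant property is that one block dominates all the others:
\begin{enumerate}[label=(B)]
\item For every $\eta>0$, \ $\Delta_n(\eta):=\sum_{i<K_n,\ i\ne i_n}(r_i/n)^\eta\longrightarrow0$ in $\mu_n$.
\end{enumerate}

\begin{theorem}\label{general}
Let $H$ be any hole, let $\mu$ be any probability measure, and let $\theta>0$. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Z_n\tod ac_\alpha^\gamma G_\kappa(U_\theta)$ for every observable of every order $\gamma<\alpha$;
\item this convergence holds for the observables $x^\gamma$ with $0<\gamma<\alpha$;
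\item $\Phi$ is regularly varying with index $-\theta/\alpha$, and \textup{(B)} holds.
\end{enumerate}
If $\mu$ has a density $h\asymp x^{-\beta}$ on $(0,1]$ with $0\le\beta<1$, then \textup{(B)} can be replaced in \textup{(iii)} by the condition that $\mu_n(K_n>n^\delta)\to0$ for every $\delta>0$.
\end{theorem}

One might hope that the limit law holds for every hole of positive measure and every density. This fails in three different ways.

\begin{proposition}\label{counter}
Let $\alpha>0$ and $g(x)=x^\gamma$ with $0<\gamma<\alpha$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $\mu=\Leb$ there is an open hole for which $Z_n$ does not converge in distribution.
\item Let $H=(\frac34,1]$ and $0<\theta<2$. There is a density, belonging to $L^p$ for all $p<2/(2-\theta)$, such that $\Phi(n)\sim Cn^{-\theta/\alpha}$ but no subsequential limit of $Z_n$ has the form $c_\alpha^\gamma G_\kappa(U)$ with $U\ge1$. Thus the exponent $p$ in \textup{(A)} cannot be lowered.
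\item For $\mu=\Leb$ there is a compact hole of positive measure for which $Z_n$ is not tight whenever $\gamma>\alpha^2/(1+\alpha)$.
\end{enumerate}
\end{proposition}

\begin{remark}
The density condition on $H$ in Theorem \ref{bounded}(a) is generic. Since $\cZ$ is countable, Lebesgue's density theorem shows that it holds for almost every translate of any given set. The density $h$ may vanish near $0$, as long as $\Theta>0$.
\end{remark}

\begin{remark}
We do not treat holes that accumulate at $0$, and we give no rates of convergence. Necessity of \eqref{P} is proved only in the setting of Theorem \ref{bounded}(c).
\end{remark}

\section{Inducing scheme and long blocks}\label{inducing}
\subsection{Tail asymptotics and distortion}
Let $T_L$ be the left branch of $T$. Put $x_0=1$, $x_k=T_L^{-1}(x_{k-1})$ and $I_k=(x_k,x_{k-1}]$. Then $|I_k|=2^\alpha x_k^{1+\alpha}\le x_k$ and $x_k^{-\alpha}-x_{k-1}^{-\alpha}\to\alpha2^\alpha$. Hence
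\begin{equation}\label{tail}
x_k\sim c_\alpha k^{-1/\alpha},\qquad|I_k|\asymp k^{-1-1/\alpha}.
\end{equation}
Define the jump transformation by $F=T^k$ on $I_k$. It maps each $I_k$ onto $(0,1]$, and $F'\ge2$. We have $F^i=T^{s_i}$ and $F^ix\in I_{r_i}$. During block $i$ the orbit visits $I_{r_i},I_{r_i-1},\dots,I_1$ in this order. Fix $m$ with $x_m<\inf H$. Since $I_k\cap H=\emptyset$ for $k>m$,
\begin{equation}\label{survive}
s_i<\tau\quad\Longrightarrow\quad\tau\ge s_i+r_i-m.
\end{equation}

For a word $w=w_0\cdots w_{k-1}$ of positive integers, let $[w]=\{r_0=w_0,\dots,r_{k-1}=w_{k-1}\}$ and $\lambda(w)=\Leb([w])$. The cylinder $[w]$ is an interval, and $\lambda(w)\le2^{-k}$. Sending $w$ to the left endpoint $z$ of $[w]$ gives a bijection from words onto $\cZ$; the empty word corresponds to $0$. Under this bijection, $s(z)=\sum_iw_i$ and $\phi_z=(F^k|_{[w]})^{-1}$.

The next lemma is classical (cf.\ \cite{Th}). We include the short proof.

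\begin{lemma}\label{dist}
There is $D\ge1$ such that for every word $w$ of length $k$ and every $B\subset(0,1]$,
\[
D^{-1}\lambda(w)\Leb(B)\le\Leb([w]\cap F^{-k}B)\le D\lambda(w)\Leb(B).
\]
\end{lemma}
\begin{proof}
On $I_j$ we have $|(\log T')'|\lesssim x_j^{\alpha-1}$. So for $x,y\in I_k$,
\[
|\log F'(x)-\log F'(y)|\lesssim\sum_{j\le k}x_j^{\alpha-1}|T^{k-j}x-T^{k-j}y|.
\]
Bounding the distances by $|I_j|$ shows that the sum is $\lesssim\sum_jx_j^{2\alpha}<\infty$. Thus the branches of $F$ have uniformly bounded distortion, which gives $|T^{k-j}x-T^{k-j}y|\lesssim|I_j|\,|Fx-Fy|$. The sum is therefore $\lesssim|Fx-Fy|$. Since $F'\ge2$, summing a geometric series bounds the distortion of all iterates of $F$.
\end{proof}

It follows that $\lambda(uv)\le D\lambda(u)\lambda(v)$ and that, uniformly in $i\ne j$ and $y>0$,
\begin{equation}\label{two}
\Leb(r_i>y)\lesssim y^{-1/\alpha},\qquad\Leb(r_i>y,\ r_j>y)\lesssim y^{-2/\alpha}.
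\end{equation}
If $B$ is a union of cylinders of length $\ell$, then induction on $k$ gives
\begin{equation}\label{avoid}
\Leb\bigl(F^{i+j\ell}x\notin B\text{ for }0\le j<k\bigr)\le(1-\Leb(B)/D)^k.
\end{equation}

\subsection{Holes and tame holes}
Let $N=\#\{i\ge0:s_i<\tau\}$. On $E_n$ we have $K_n\le N$. If $N>k$, then $F^ix\notin H$ for $1\le i\le k$.

When $\operatorname{int}H\ne\emptyset$, fix a nonempty word $w^*$ with $[w^*]\subset H$. Let $\cA_k$ be the set of words $w_0\cdots w_{k-1}$ such that $w^*$ is not a factor of $w_1\cdots w_{k-1}$, and let $\cA=\bigcup_{k\ge0}\cA_k$. Every factor of a word in $\cA$ lies in $\cA$. If $N\ge k$, then $r_0\cdots r_{k-1}\in\cA_k$. Write $\Pi(w)=\prod_i(ew_i)$.

\begin{lemma}\label{escape}
\textup{(a)} If $\operatorname{int}H\ne\emptyset$, there are $\delta_0>0$ and $\rho<1$ with $\sum_{w\in\cA_k}\lambda(w)\Pi(w)^{\delta_0}\lesssim\rho^k$.

\textup{(b)} If $H$ is tame, then $\Leb(N>k)=O(k^{-L})$ for every $L$.
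\end{lemma}
\begin{proof}
(a) By \eqref{avoid} with $B=[w^*]$, the sum $\sum_{\cA_k}\lambda(w)$ decays exponentially. By Lemma \ref{dist} and induction,
\[
\sum_{w\in\mathbb N^k}\lambda(w)\Pi(w)^{2\delta}\le\Bigl(1+D\sum_j|I_j|\bigl((ej)^{2\delta}-1\bigr)\Bigr)^k.
\]
The base tends to $1$ as $\delta\downarrow0$. The claim follows from the Cauchy--Schwarz inequality.

(b) Let $H_\ell$ be the union of those cylinders of length $\ell$ in which $H_0$ has relative measure at least $\frac12$. For each cylinder $C$ of length $\ell$,
\[
\Leb\bigl(C\cap(H_0\triangle H_\ell)\bigr)\le\frac1{|C|}\iint_{C\times C}|\1_{H_0}(x)-\1_{H_0}(y)|\,dx\,dy.
\]
Since $|x-y|\le|C|\le2^{-\ell}$, summing over $C$ gives, for every $L$,
\[
\Leb(H_0\triangle H_\ell)\le2\int_0^{2^{-\ell}}\Leb\bigl(H_0\triangle(H_0+\delta)\bigr)\frac{d\delta}\delta=O(\ell^{-L}).
\]
If $N>\ell^2$, then $F^{j\ell}x\notin H_0$ for $1\le j\le\ell$. By \eqref{avoid} and Lemma \ref{dist},
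\[
\Leb(N>\ell^2)\le(1-\Leb(H_\ell)/D)^\ell+D\ell\,\Leb(H_0\triangle H_\ell).
\]
As $\Leb(H_\ell)\to\Leb(H_0)>0$, this decays faster than any power of $\ell$.
\end{proof}

\subsection{Two long blocks}
Let $\Lambda$ be the second largest of $r_0,\dots,r_{N-1}$, with $\Lambda=0$ if $N=1$.

\begin{proposition}\label{twoblocks}
Let $L,q\ge0$ and $y\ge1$. The integral $\int_{\{N^L\Lambda>y\}}N^q\,d\Leb$ is $O(y^{-2/\alpha})$ if $\operatorname{int}H\neq\emptyset$. It is $O(y^{-2/\alpha+\varepsilon})$ for every $\varepsilon>0$ if $H$ is tame.
\end{proposition}
\begin{proof}
Suppose $\operatorname{int}H\ne\emptyset$. If $N=k$ and $N^L\Lambda>y$, then the word $r_0\cdots r_{k-1}\in\cA_k$ has two letters exceeding $yk^{-L}$. Deleting them leaves three words in $\cA$ of total length $k-2$. By Lemmas \ref{dist} and \ref{escape}(a), this event has measure $\lesssim k^2\rho^k(yk^{-L})^{-2/\alpha}$. Multiply by $k^q$ and sum over $k$.

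Suppose $H$ is tame, and fix $\delta>0$. By Lemma \ref{escape}(b), the set $\{N>y^\delta\}$ contributes $O(y^{-2/\alpha})$. By \eqref{two}, the remaining set contributes $\lesssim y^{(q+2)\delta}y^{-2(1-L\delta)/\alpha}$. Take $\delta$ small.
\end{proof}

\section{Proofs of the main results}\label{proofs}
Throughout, put $U_n=\tau/n$, $V_n=\max\{1,R_n/n\}$ and $b=ac_\alpha^\gamma$. For $u\ge1$,
\begin{equation}\label{Un}
\mu_n(U_n>u)=\Phi(un)/\Phi(n).
\end{equation}
Hence $U_n\tod U_\theta$ if and only if $\Phi$ is regularly varying with index $-\theta/\alpha$. Since the first $K_n$ blocks cover $[0,n]$, we also have
\begin{equation}\label{cover}
\sigma_n\le n\Delta_n(1),\qquad R_n>n-n\Delta_n(1).
\end{equation}

\subsection{Proof of Theorem \ref{main}}
\subsubsection*{Scheme of proof}
\begin{enumerate}
\item Show that (A) implies (B), and compare $\Phi$ with $J$.
\item Under (B), approximate $U_n$ by $V_n$ and $Z_n$ by $bG_\kappa(V_n)$. No regular variation is used here.
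\item Show that $U_n$ can only converge to a Pareto law.
\item Combine the three steps.
\end{enumerate}

\subsubsection*{Step 1: one block dominates}
\begin{proposition}\label{AB}
Assume \textup{(A)}. Then \textup{(B)} holds, and $\Phi(n)\lesssim n^{-\delta}$ for some $\delta>0$. Moreover, for each $0<\varepsilon<1$,
\begin{equation}\label{sandwich}
(1-o(1))\,J(x_{n+m})\le\Phi(n)\le(1+o(1))\,J(x_{\lfloor(1-\varepsilon)n\rfloor}).
\end{equation}
\end{proposition}
\begin{proof}
Let $q=p/(p-1)$, so that $2/q=2-2/p$. Fix $L\ge0$ and $\varepsilon>0$, and put $B_n=\{N^L\Lambda>\varepsilon n\}$. By Proposition \ref{twoblocks}, $\Leb(B_n)\to0$, so $\|h\1_{B_n}\|_p\to0$. In both cases of (A), H\"older's inequality and the same proposition give
\begin{equation}\label{holder}
\int_{B_n}N\,d\mu\le\|h\1_{B_n}\|_p\Bigl(\int_{B_n}N^q\,d\Leb\Bigr)^{1/q}=o(n^{-\vartheta/\alpha})=o(\Phi(n)).
\end{equation}
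Take $L=1/\eta$. On $E_n\setminus B_n$ we have $\Delta_n(\eta)\le N(\Lambda/n)^\eta\le\varepsilon^\eta$. This proves (B).

On $E_n$, either $N>k$ or one of the first $k$ blocks is longer than $n/k$. Thus
\[
\Leb(E_n)\lesssim\Leb(N>k)+k^{1+1/\alpha}n^{-1/\alpha}.
\]
Taking $k=\lfloor n^{1/(2+2\alpha)}\rfloor$ and applying H\"older's inequality gives $\Phi(n)\lesssim n^{-\delta}$.

Let $\nu_n=\#\{i<N:r_i>n\}$. The correspondence between words and $\cZ$ gives
\[
J(t)=\sum_{i\ge0}\mu(N>i,\ F^ix\le t),\qquad\text{so}\qquad J(x_n)=\int\nu_n\,d\mu\le\int N\,d\mu<\infty.
\]
By \eqref{survive}, $\{\nu_{n+m}\ge1\}\subset E_n$. Also $\nu_{n+m}\ge2$ implies $\Lambda>n$. Hence, by \eqref{holder},
\[
J(x_{n+m})\le\Phi(n)+\int_{\{\Lambda>n\}}N\,d\mu=(1+o(1))\Phi(n).
\]
Finally, (B) and \eqref{cover} give $\mu_n(\nu_{\lfloor(1-\varepsilon)n\rfloor}\ge1)\to1$. This proves the second inequality in \eqref{sandwich}.
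\end{proof}

\subsubsection*{Step 2: approximation of the Birkhoff sum}
\begin{proposition}\label{approx}
Let $H$ and $\mu$ be arbitrary and assume \textup{(B)}. Let $g$ have order $\gamma$ and coefficient $a$. The following quantities tend to $0$ in $\mu_n$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $1/V_n-1/U_n$;
\item $(1+G_\kappa(V_n))^{-1}\sup_{0\le t\le1}|Z_n(t)-bG_\kappa(V_n,t)|$, if $\gamma<\alpha$;
\item $\1_{\{\zeta\le V_n\le M\}}\bigl(n^{\kappa-1}(S_ng-S_{\sigma_n}g)-bG_\kappa(V_n)\bigr)$, for any $\gamma$ and any $1<\zeta<M<\infty$.
\end{enumerate}
Part \textup{(c)} uses only the behavior of $g$ near $0$.
\end{proposition}
\begin{proof}
(a) By \eqref{survive}, $V_n\le U_n+m/n$ on $E_n$. For the converse, fix $u>1$ and $0<\varepsilon<1$, and let $n'=\lfloor un\rfloor$, so that $\{U_n>u\}=E_{n'}$. Apply (B) and \eqref{cover} at time $n'$. Outside a set of measure $o(\Phi(n'))=o(\Phi(n))$, the points of $E_{n'}$ satisfy $\sigma_{n'}\le\varepsilon n$ and $R_{n'}>n'-\varepsilon n$. This block starts before time $n$, so $R_n\ge R_{n'}$. Therefore
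\[
\mu_n(U_n>u,\ V_n<u-2\varepsilon)\to0.
\]
Let $u$ run through the finite set $\{1+\varepsilon,1+2\varepsilon,\dots\}\cap[1,1/\varepsilon]$. We obtain $V_n\ge\min\{U_n,1/\varepsilon\}-3\varepsilon$ with $\mu_n$-probability tending to $1$. This proves (a).

(b) Let $\eta=1-\kappa>0$. By \eqref{tail}, uniformly in $y_k\in I_k$,
\begin{equation}\label{local}
|g(y_k)|\lesssim k^{-\kappa},\qquad g(y_k)=(b+o(1))k^{-\kappa}\quad\text{as }k\to\infty.
\end{equation}
Consequently
\begin{equation}\label{partial}
\sum_{k\le j}g(y_k)=\frac b\eta j^\eta+o(j^\eta),\qquad\sum_{k\le j}|g(y_k)|\lesssim j^\eta.
\end{equation}
By (B), there is $\varepsilon_n\to0$ such that $\Delta_n(1)+\Delta_n(\eta)\le\varepsilon_n$ with $\mu_n$-probability tending to $1$. We work on this event, and all estimates are uniform on it and in $t$.

By \eqref{partial}, the blocks other than $i_n$ contribute $O(\varepsilon_n)$ to $Z_n(t)$. Block $i_n$ contributes
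\begin{equation}\label{big}
n^{-\eta}\sum_{R_n-\ell<k\le R_n}g(y_k),\qquad\ell=\min\{R_n,(\lfloor nt\rfloor-\sigma_n)_+\},
\end{equation}
for some $y_k\in I_k$. By \eqref{cover}, $|\ell-nt|\le\varepsilon_nn+1$ and $|R_n/n-V_n|\le\varepsilon_n$.

If $R_n\le2n$, then \eqref{partial} and uniform continuity of $v^\eta$ on $[0,2]$ show that \eqref{big} equals
\[
\frac b\eta\bigl(V_n^\eta-(V_n-t)^\eta\bigr)+o(1)=bG_\kappa(V_n,t)+o(1).
\]
If $R_n>2n$, then every $k$ in \eqref{big} exceeds $n$. On $[V_n-1,V_n]$ we have $v^{-\kappa}\asymp G_\kappa(V_n)$, and the derivative of $v^{-\kappa}$ is $O(G_\kappa(V_n))$. By \eqref{local}, the sum \eqref{big} is then a Riemann sum equal to $bG_\kappa(V_n,t)+o(G_\kappa(V_n))$. This proves (b).

(c) If $V_n>1$, then block $i_n$ covers $[\sigma_n,n]$. So $S_ng-S_{\sigma_n}g$ is the sum of $g(y_k)$ over $R_n-n+\sigma_n<k\le R_n$. When $\zeta\le V_n\le M$, these $k$ lie in $[(\zeta-1)n,Mn]$. The second relation in \eqref{local} holds for every $\gamma$, and $\sigma_n/n\to0$ in $\mu_n$. Hence the normalized sum is again a Riemann sum for $bG_\kappa(V_n)$.
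\end{proof}

\subsubsection*{Step 3: possible limits of $U_n$}
\begin{lemma}\label{pareto}
Assume \textup{(A)}. If $U_n$ converges in distribution in $[1,\infty]$, then $\Phi$ is regularly varying with a negative index.
\end{lemma}
\begin{proof}
Let $\psi$ be the tail function of the limit. By \eqref{Un}, $\Phi(un)/\Phi(n)\to\psi(u)$ at each continuity point $u>1$. Write
\[
\frac{\Phi(uvn)}{\Phi(n)}=\frac{\Phi(uvn)}{\Phi(\lfloor un\rfloor)}\cdot\frac{\Phi(un)}{\Phi(n)}.
\]
By monotonicity of $\Phi$, this gives $\psi(uv)=\psi(u)\psi(v)$ whenever $u$, $v$ and $uv$ are continuity points. Right continuity extends the identity to all $u,v>1$. Hence $\psi(u)=u^{-\xi}$ for some $\xi\in[0,\infty]$. Then $\Phi(2n)/\Phi(n)\to2^{-\xi}$, so $k^{-1}\log_2\Phi(2^k)\to-\xi$. The bounds $n^{-\vartheta/\alpha}\lesssim\Phi(n)\lesssim n^{-\delta}$ force $0<\xi<\infty$.
\end{proof}

\subsubsection*{Step 4: conclusion}
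\begin{proof}[Proof of Theorem \ref{main}]
Since $J$ is monotone, \eqref{tail} shows that $J$ is regularly varying with index $\theta$ exactly when $y\mapsto J(x_{\lfloor y\rfloor})$ is regularly varying with index $-\theta/\alpha$. If either this function or $\Phi$ is regularly varying, then letting $\varepsilon\downarrow0$ in \eqref{sandwich} gives $\Phi(n)\sim J(x_n)$. Thus (ii) and (iii) are equivalent. We have $\theta>0$ because $\Phi(n)\lesssim n^{-\delta}$.

Assume (ii). Then $U_n\tod U_\theta$ by \eqref{Un}, and $U_n-V_n\to0$ in $\mu_n$ by Proposition \ref{approx}(a). The map $u\mapsto G_\kappa(u,\cdot)$ is continuous from $[1,\infty)$ to $C[0,1]$. So Proposition \ref{approx}(b) gives the stated joint limit, and in particular (i).

Assume (i). Since $b\ne0$, Proposition \ref{approx}(b) shows first that $G_\kappa(V_n)$ is tight, and then that it converges in distribution. For $0\ne\kappa<1$, the function $G_\kappa$ extends to a strictly monotone continuous map from $[1,\infty]$ into $[0,\infty]$. Therefore $V_n$ converges in distribution in $[1,\infty]$, and so does $U_n$. Lemma \ref{pareto} gives (ii).

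For $\gamma=0$ we have $G_0(u)=1$, so the last assertion is Proposition \ref{approx}(b).
\end{proof}

\subsection{Proof of Theorem \ref{high}}
Let $X_n\in\cZ$ be the left endpoint of $[r_0\cdots r_{i_n-1}]$, so that $s(X_n)=\sigma_n$. Fix $z\in\cZ$ and $u>1$. For large $n$, \eqref{survive} shows that
\[
E_n\cap\{X_n=z,\ V_n>u\}=E_{s(z)}\cap\phi_z\bigl((0,x_{\lfloor un\rfloor}]\bigr).
\]
By Theorem \ref{main} and \eqref{P},
\[
\mu_n(X_n=z,\ V_n>u)=\frac{J_z(x_{\lfloor un\rfloor})}{\Phi(n)}\longrightarrow\pi(z)\,u^{-\theta/\alpha}.
\]
The limits have total mass $1$ as $u\downarrow1$. Hence $(X_n,V_n)\tod(X,U_\theta)$, where $\cZ$ carries the discrete topology.

On $\{X_n=z,\ V_n>1\}$ we have $x\in\phi_z((0,x_n])$. Thus for $j<s(z)$, the point $T^jx$ tends to $T_+^jz\neq0$ from the right, uniformly on this event. It follows that $S_{\sigma_n}g\to\sum_{j<s(z)}g((T_+^jz)+)$ uniformly there. Since $1<U_\theta<\infty$ almost surely, Proposition \ref{approx}(c) now gives the joint limit. The two special cases follow from $G_1(u)=\log\frac u{u-1}$ and $c_\alpha^\alpha=(\alpha2^\alpha)^{-1}$.\qed

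\subsection{Proof of Theorem \ref{bounded}}
Let $w$ be the word corresponding to $z$. Then $J_z=0$ unless $w\in\cA$, and Lemma \ref{dist} gives
\begin{equation}\label{lip}
0\le J_z(t)-J_z(t')\le D\|h\|_\infty\lambda(w)\1_{\cA}(w)\,(t-t')\qquad(0\le t'<t\le1).
\end{equation}
By Lemma \ref{escape}(a), these Lipschitz constants are summable over $z$. Note also that $\Phi(n)\gtrsim n^{-1/\alpha}$ implies (A) with $p=2$.

\begin{proof}[Proof of \textup{(a)}]
We have
\[
J_z(t)=\int_z^{\phi_z(t)}h\prod_{j=1}^{s(z)}\1_{H^c}\circ T^j\,d\Leb.
\]
Each $T^j$ is increasing and bi-Lipschitz on a right neighborhood of $z$. So the product is the indicator of a set whose right density at $z$ is $\1_{\cZ_H}(z)$. Since $h$ is bounded,
\[
J_z(t)/t\longrightarrow\1_{\cZ_H}(z)\,h_z/(T_+^{s(z)})'(z).
\]
By \eqref{lip} and dominated convergence, $\Theta<\infty$ and $J(t)\sim\Theta t$. This proves \eqref{P}. For any $z$ with $\pi(z)>0$, \eqref{survive} gives $\Phi(n)\ge J_z(x_{n+m})\gtrsim n^{-1/\alpha}$. Thus (A) holds, and Theorem \ref{main} gives the asymptotics of $\Phi$.
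\end{proof}

\begin{proof}[Proof of \textup{(b)}]
Put $Q_n=n^{-(1-\kappa)_+}S_n|g|$. On $E_n\cap\{K_n=k\}$, write $r_0\cdots r_{k-1}=uRv$, where $R=R_n$ is the letter in position $i_n$. Then $u,v\in\cA$. Let $Y$ be the sum of the letters of $u$ and $v$, and let $\Pi=\Pi(u)\Pi(v)$. We have
\[
Y\le\Pi,\qquad R>n-Y,\qquad R\ge n/k.
\]
We claim that for some constant $C_0$,
\begin{equation}\label{Q}
Q_n\le C_0\log\frac{e\,\Pi\,R}{(R-n)_++1}.
\end{equation}
If $\kappa<1$, each block contributes $\lesssim\sum_{j\le n}j^{-\kappa}\lesssim n^{1-\kappa}$ to $S_n|g|$. So $Q_n\lesssim k$, while the logarithm in \eqref{Q} is at least $k$. If $\kappa\ge1$, then $|g|\lesssim1/j$ on $I_j$. A block $i\ne i_n$ contributes $\lesssim\log(er_i)$. Block $i_n$ contributes at most a constant times the sum of $1/j$ over $(R-n)_+<j\le R$. This proves \eqref{Q}.

Fix $0<\delta<\min\{1,\delta_0/2\}$. For given $u$ and $v$, consider the sum
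\[
\sum_RR^{-1-1/\alpha}\Bigl(\frac R{(R-n)_++1}\Bigr)^\delta
\]
over the possible values of $R$. Splitting at $R=2n$ shows that the terms with $R>n$ add up to $O(n^{-1/\alpha})$. There are at most $\min\{Y,n\}\le Y^\delta n^{1-\delta}$ terms with $R\le n$, and each is at most $(k/n)^{1+1/\alpha}n^\delta$. The whole sum is therefore $\lesssim k^{1+1/\alpha}\Pi^\delta n^{-1/\alpha}$.

Since $\lambda(uRv)\lesssim\lambda(u)\lambda(v)R^{-1-1/\alpha}$, Lemma \ref{escape}(a) gives
\[
\int_{E_n}e^{\delta Q_n/C_0}\,d\mu\lesssim n^{-1/\alpha}\sum_{k\ge1}k^{1+1/\alpha}\sum_{u,v}\lambda(u)\lambda(v)\Pi^{2\delta}\lesssim n^{-1/\alpha}\sum_{k\ge1}k^{2+1/\alpha}\rho^k\lesssim\Phi(n).
\]
Here $u,v$ range over words in $\cA$ of total length $k-1$. Convergence of moments follows by uniform integrability.
\end{proof}

\begin{proof}[Proof of \textup{(c)}]
Sufficiency of \eqref{P} follows from Theorem \ref{high}. For necessity, note that $J(x_n)\sim\Phi(n)\gtrsim x_n$. By \eqref{lip}, every sequence of integers tending to infinity has a subsequence along which $J_z(x_n)/J(x_n)\to\pi'(z)$ for all $z$, where $\pi'$ is a probability measure.

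Let $g\ge0$ be continuous and vanish on $(0,x_{m'}]$, with $m'\ge m$. The set $E_{s(z)}\cap\phi_z((0,x_{n+m'}])$ lies in $E_n$ and shrinks to $z$. For $n\ge s(z)$ we have $S_ng=S_{s(z)}g$ on it. By \eqref{lip}, its $\mu_n$-measure tends to $\pi'(z)$ along the subsequence. Therefore, along the subsequence,
\[
\int e^{-S_ng}\,d\mu_n\longrightarrow\sum_z\pi'(z)\exp\Bigl(-\sum_{j<s(z)}g(T_+^jz)\Bigr).
\]
The right side is the Laplace functional of the point process $\sum_{j<s(z)}\delta_{T_+^jz}$ on $(0,1]$, where $z$ has law $\pi'$. By hypothesis it does not depend on the subsequence. The Laplace functional on nonnegative, continuous, compactly supported functions determines the law of a point process \cite{Ka}, and here the configuration determines $z$. So $\pi'$ does not depend on the subsequence. Finally, \eqref{lip} and $x_{n+1}\sim x_n$ allow us to pass from $t=x_n$ to arbitrary $t\downarrow0$.
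\end{proof}

\subsection{Proofs of Corollaries \ref{lyap} and \ref{singular}}
\begin{proof}[Proof of Corollary \ref{lyap}]
Theorem \ref{bounded}(a) applies with $h_z=1$, and $\Theta\ge1$ because $0\in\cZ_H$. The observable $\log T'$ has order $\alpha$ and coefficient $(1+\alpha)2^\alpha$. The limit law and convergence of moments follow from Theorems \ref{high} and \ref{bounded}(b). For the mean, note that $W=-\log(\Theta\pi(X))$ and
\[
\mathbb E\log\frac{U_1}{U_1-1}=\sum_{k\ge1}\frac{\mathbb E\,U_1^{-k}}k=\sum_{k\ge1}\frac1{k(1+\alpha k)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{singular}]
Condition (A) holds. We have $h\lesssim x_k^{-\beta}$ on $I_k$, and $\sum_kx_k^{-\beta}|I_k|<\infty$. So Lemma \ref{dist} gives $\mu(F^{-i}B)\lesssim\Leb(B)$ uniformly in $i\ge1$. By Lemma \ref{escape}(b) and H\"older's inequality, $\mu(N>i)=O(i^{-L})$ for every $L$. Taking $L>1/\beta$,
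\[
0\le J(t)-\mu((0,t])\lesssim\sum_{i\ge1}\min\{t,i^{-L}\}\lesssim t^{1-1/L}=o(t^{1-\beta}).
\]
Thus $J(t)\sim\mu((0,t])\asymp t^{1-\beta}$.

By \eqref{power}, the interval between $x_{\lfloor(1+\varepsilon)n\rfloor}$ and $x_{\lfloor(1-\varepsilon)n\rfloor}$ has $\mu$-measure at most $(C\varepsilon+o(1))\Phi(n)$, where $C$ does not depend on $\varepsilon\in(0,\frac12)$. Together with \eqref{sandwich}, this gives, for $M>2$,
\[
\mu_n\bigl((x_{\lfloor Mn\rfloor},x_{\lfloor(1+\varepsilon)n\rfloor}]\bigr)\ge1-C\varepsilon-CM^{-(1-\beta)/\alpha}-o(1).
\]
On this interval, $\sigma_n=0$ and $1+\varepsilon<V_n\le M$. So $V_n$ is tight in $(1,\infty)$, and Proposition \ref{approx}(c) gives $Z_n-bG_\kappa(V_n)\to0$ in $\mu_n$.

The function $G_\kappa$ is continuous and strictly monotone on $(1,\infty)$. Hence $Z_n$ converges if and only if $V_n$ does, that is, if and only if $U_n$ does. By Lemma \ref{pareto} and Theorem \ref{main}, this is equivalent to regular variation of $J$. The index can only be $1-\beta$.
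\end{proof}

\subsection{Proof of Theorem \ref{general}}
Proposition \ref{approx} and \eqref{Un} show that (iii) implies (i), and (i) contains (ii).

Assume (ii). For $0<\eta<1$, take $g(x)=x^\gamma$ with $\gamma=\alpha(1-\eta)$. By \eqref{tail}, there is $c>0$ independent of $\eta$ such that $g\ge ck^{\eta-1}$ on $I_k$. The blocks with $i<K_n-1$ lie in $[0,n)$. Each of them contributes at least $c\max\{1,(r_i^\eta-1)/\eta\}$ to $S_ng$.

The first of these two lower bounds shows that $K_nn^{-\eta}$ is tight. As $\eta$ is arbitrary, $K_nn^{-\eta}\to0$ in $\mu_n$ for every $\eta>0$. The second gives
\[
\Sigma_n(\eta):=\sum_{i<K_n-1}(r_i/n)^\eta\le\frac\eta cZ_n+K_nn^{-\eta}\tod\frac{c_\alpha^\gamma}c\bigl(U_\theta^\eta-(U_\theta-1)^\eta\bigr).
\]
The limit variable tends to $0$ almost surely as $\eta\downarrow0$. Moreover $\Sigma_n(\eta_0)\le\Sigma_n(\eta)$ for $\eta\le\eta_0$, because $r_i\le n$ in these sums. Hence $\Sigma_n(\eta_0)\to0$ in $\mu_n$ for every $\eta_0>0$.

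When $\Sigma_n(1)<\frac12$, the last of the $K_n$ blocks is the longest, so $\Delta_n=\Sigma_n$. This proves (B). Now Proposition \ref{approx}, applied with any one $\gamma\in(0,\alpha)$, gives $U_n\tod U_\theta$ as in Step 4. By \eqref{Un}, (iii) holds.

It remains to prove the last assertion. Condition (B) implies the condition on $K_n$, since $K_n-1\le n^\eta\Delta_n(\eta)$. Conversely, assume that $h\asymp x^{-\beta}$, that $\Phi$ is regularly varying with index $-\theta/\alpha$, and that the condition on $K_n$ holds. Fix $\eta>0$. Let $\delta'>0$ be small, let $0<\delta<\eta\delta'$, and put $y=n^{1-\delta'}$.

On $\{K_n\le n^\delta\}$ we have $\Delta_n(\eta)\le n^{\delta-\eta\delta'}$, unless $r_i,r_j>y$ for some $i<j<K_n$. In the latter case, \eqref{survive} gives $\tau(F^{i+1}x)>y-m$ for $x\in E_n$. The density $h$ is uniformly comparable to a constant on each $I_k$, and $\Leb\lesssim\mu$. So by Lemma \ref{dist}, the exceptional part of $E_n\cap\{K_n\le n^\delta\}$ has $\mu$-measure
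\[
\lesssim\sum_{i<n^\delta}\mu(r_i>y)\,\Leb(\tau>y-m)\lesssim n^\delta y^{-(1-\beta)/\alpha}\,\Phi(y-m).
\]
By regular variation, $\Phi(y-m)=n^{\delta'\theta/\alpha+o(1)}\Phi(n)$. The last bound is therefore $o(\Phi(n))$ when $\delta'$ is small enough. This proves (B).\qed

\section{Appendix}\label{appendix}
Here we prove the three parts of Proposition \ref{counter}. Put $\eta=1-\gamma/\alpha\in(0,1)$.

\subsection{An open hole without a limit law}
Let $\mu=\Leb$ and $H=\{\frac{1+t}2:t\in B\}$, where $B=\bigcup_{k\ge1}(4^{-k},2\cdot4^{-k})$. Condition (A) holds. By \eqref{lip}, $J$ is Lipschitz and $J(t)\asymp t$.

For $t<\frac12$ we have $J_0(t)=t$ and $J_{1/2}(t)=t/2$. For every other $z$, survival up to time $s(z)$ forces $T^{s(z)}x\notin B$. Hence $J'=\frac32$ almost everywhere on $B$. On $(0,\frac12)\setminus B$ we have $J_{3/4}'=\frac14$, so $J'\ge\frac74$ almost everywhere there. For $t=4^{-k}$ with $k\ge2$, it follows that
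\[
\frac{J(4t)-J(2t)}{J(2t)-J(t)}\ge\frac73.
\]
If $J$ were regularly varying, its index would be $1$ and this ratio would tend to $2$. By Theorem \ref{main}, $Z_n$ does not converge. This proves (a).

\subsection{Optimality of the integrability exponent}
Let $H=(\frac34,1]$. On the cylinder $[k\,l\,1]$ with $k,l\ge2$ we have $\tau=k+l-1$. Let $\mu$ be supported on these cylinders, with constant density on each, and with
\[
\mu([k\,l\,1])=c\,(k+l)^{-2-\theta/\alpha}.
\]
Summing over $k+l>n+1$ gives $\Phi(n)\sim Cn^{-\theta/\alpha}$. By Lemma \ref{dist}, $\lambda(k\,l\,1)\gtrsim(k+l)^{-2-2/\alpha}$. Grouping the terms by $j=k+l$, for $p\ge1$,
\[
\int h^p\,d\Leb\lesssim\sum_jj\cdot j^{-p(2+\theta/\alpha)+(p-1)(2+2/\alpha)}=\sum_jj^{-1+(p(2-\theta)-2)/\alpha}.
\]
This is finite when $p<2/(2-\theta)$.

For fixed $\varepsilon>0$, the event $\{n/2+1\le k,l\le(\frac12+\varepsilon)n\}$ has $\mu_n$-measure bounded away from $0$. By \eqref{partial}, on this event each of the two blocks contributes $c_\alpha^\gamma2^{-\eta}/\eta$ to $Z_n$, up to an error $O(\varepsilon^\eta)+o(1)$. Since $2^{1-\eta}>1$, every subsequential limit of $Z_n$ exceeds $c_\alpha^\gamma/\eta$ with positive probability. But $G_\kappa\le1/\eta$ on $[1,\infty]$. This proves (b).

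\subsection{A compact hole with slow escape}
As in Rokhlin's lemma, the idea is to keep the hole away from small, almost invariant sets. Choose $n_1<n_2<\cdots$ with $\log n_j\ge4^j$, and put $\varepsilon=1/(12D)$. Since $x_k\ge x_{k-1}/2$, there are integers $L_j$ with
\[
\varepsilon2^{-j-1}\le n_jx_{L_j}\le\varepsilon2^{-j}.
\]
Let $O_j=\{r_i>L_j\text{ for some }i\le2n_j\}$. Then $\sum_j\Leb(O_j)\le3D\varepsilon=\frac14$. So there is a compact set $H\subset(\frac12,1]\setminus\bigcup_jO_j$ of positive measure.

Suppose that $r_i(x)>L_j$ for some $n_j<i\le2n_j$. Each time $t\le n_j$ lies in a block of index at most $n_j$, so $T^tx\in O_j$. Hence $x\in E_{n_j}$. For $\mu=\Leb$, \eqref{avoid} now gives
\[
\Phi(n_j)\ge1-(1-x_{L_j}/D)^{n_j}\gtrsim2^{-j}\ge1/\log n_j.
\]

If $\gamma>\alpha^2/(1+\alpha)$, we can choose $\delta$ with $\eta<\delta<1/(1+\alpha)$. If $K_n\le n^\delta$, then $r_i>n^{1-\delta}$ for some $i<n^\delta$. By \eqref{two},
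\[
\Leb(K_n\le n^\delta)\lesssim n^{\delta-(1-\delta)/\alpha}=o(1/\log n).
\]
Hence $\mu_{n_j}(K_{n_j}>n_j^\delta)\to1$. Since $Z_n\ge2^{-\gamma}n^{-\eta}(K_n-1)$, we conclude that $Z_{n_j}\to\infty$ in $\mu_{n_j}$-probability. This proves (c).

\end{document}
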